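\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite,enumitem,booktabs}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\oH}{\overline{H}_0}
\newcommand{\one}{{\bf 1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\bf\large Critical exponents for semilinear Hardy equations\\[1.5mm]
on percolation clusters and random lattice graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that on the infinite cluster of supercritical bond percolation in $\Z^d$, $d\ge3$, with any positive density of closed edges, the Lane--Emden equation $-\Delta u=u^p$ has a positive solution if and only if $p>\frac d{d-2}$. This threshold differs from those of both $\R^d$ and $\Z^d$.

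More generally, we consider arbitrary i.i.d.\ conductances, the Hardy operator $\cL_\mu=-\Delta+\mu H_0$ with $-1\le\mu\le0$, and weights $W\asymp(1+|x|)^\theta$ with $\theta\ge0$. The inequality $\cL_\mu u\ge Wu^p$ has a positive solution exactly when $p$ exceeds the Serrin exponent and one explicit negative moment of the vertex conductance is finite. Unless the conductances are uniformly elliptic, the same condition is necessary and sufficient for the equation $\cL_\mu u=Wu^p$. For the unweighted Lane--Emden equation, every uniformly elliptic law is indeed an exception.
\end{abstract}

\section{Introduction}

Let the edges of $\Z^d$, $d\ge3$, carry independent, identically distributed conductances $\omega_e\in[0,\infty)$, and call $e$ open if $\omega_e>0$. Our only standing assumption on the law is that $\bP(\omega_e>0)$ exceeds the critical probability $\mathsf p_c$ of bond percolation. The open edges then form a unique infinite cluster $X$, on which we set
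$$\Delta u(x)=\sum_{y}\omega_{xy}\big(u(y)-u(x)\big),\qquad \pi(x)=\sum_y\omega_{xy}.$$
The choice $\omega\equiv1$ gives the usual lattice graph. We write $\rho(x)=(1+|x|^2)^{1/2}$, and $f_1\asymp f_2$ when $f_1/f_2$ lies between two positive constants.

Let $G$ be the minimal Green kernel of $-\Delta$ on $X$. Fix $o\in X$ and put $g=G(\cdot,o)$. The Hardy weight of Keller, Pinchover and Pogorzelski \cite{KPP} is
$$\oH=-g^{-1/2}\Delta g^{1/2}\ge0;$$
for uniformly elliptic conductances it is studied in \cite{KL}. Following Chen, Hua and Xu \cite{CHX}, we consider $\cL_\mu=-\Delta+\mu H_0$ and a weight $W$. We always assume:
\begin{itemize}
\item[$(\mathcal H)$] $-1\le\mu\le0$, and $\oH(1-C\rho^{-\epsilon_0})_+\le H_0\le\oH$ for some $C,\epsilon_0>0$. If $\mu=-1$, then $H_0\not\equiv\oH$.
\item[$(\mathcal W)$] $W\asymp\rho^\theta$ in $X$, where $\theta\ge0$.
\end{itemize}
We ask for which $p>0$ the equation
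\begin{equation}\label{eq}
\cL_\mu u=Wu^p\quad{\rm in}\ X,\qquad u>0,
\end{equation}
is solvable, and whether the answer is the same as for the inequality
\begin{equation}\label{ineq}
\cL_\mu u\ge Wu^p\quad{\rm in}\ X,\qquad u>0.
\end{equation}

We begin with the model case.

\begin{theorem}\label{t1}
Let $\omega_e\in\{0,1\}$ and $\mathsf p_c<\bP(\omega_e=1)<1$. Almost surely, for every $p>0$, the equation
$$-\Delta u=u^p\quad{\rm in}\ X$$
has a positive solution if and only if $p>\frac d{d-2}$. In that case it has infinitely many solutions with $u\asymp\rho^{2-d}$.
\end{theorem}

In $\R^d$, the theorem of Gidas and Spruck \cite{GS} excludes positive solutions for $1<p<\frac{d+2}{d-2}$. On $\Z^d$, there are none for $1<p\le\frac d{d-2}$ \cite{GHS,CHZ}, and solutions exist for $p\ge\frac{d+2}{d-2}$ \cite{HL,HJ}. Garay and Novoa \cite{GN} recently found solutions slightly below $\frac{d+2}{d-2}$ and proved nonexistence slightly above $\frac d{d-2}$; Guan \cite{Gu} made the latter range explicit. The remaining exponents are not classified there. Theorem \ref{t1} shows that deleting an arbitrarily small proportion of the edges at random creates solutions in the whole intermediate range, although the Green kernel keeps its Euclidean behavior at large distances \cite{BH}.

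For the general result, define
$$\tau_\pm=\frac{2-d}2\big(1\mp\sqrt{1+\mu}\big),\qquad p^*_{\mu,\theta}=1+\frac{2+\theta}{-\tau_-},\qquad \gamma=-\tau_-(p-1)-\theta .$$
Then $2-d\le\tau_-\le\tau_+\le0$ and $\tau_++\tau_-=2-d$. The number $p^*_{\mu,\theta}$ is the Serrin exponent, and $p>p^*_{\mu,\theta}$ is equivalent to $\gamma>2$. For $s>0$, let
$$\cM(s)=\bE\big[\pi(0)^{-d/s};\ \pi(0)>0\big].$$
The law is \emph{uniformly elliptic} if it is supported in a compact subset of $(0,\infty)$.

\begin{theorem}\label{t2}
For almost every $\omega$, the following holds for all $p>0$ and all $\mu,H_0,\theta,W$ satisfying $(\mathcal H)$ and $(\mathcal W)$.
\begin{enumerate}[label=(\roman*)]
\item The inequality \eqref{ineq} has a solution if and only if
\begin{equation}\label{crit}
p>p^*_{\mu,\theta}\qquad{\rm and}\qquad \cM(\gamma)<\infty .
\end{equation}
\item If the law is not uniformly elliptic, then the equation \eqref{eq} has a solution if and only if \eqref{crit} holds. In that case it has infinitely many solutions with $u\asymp\rho^{\tau_-}$.
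\end{enumerate}
\end{theorem}

For $\omega\equiv1$, part (i) is due to \cite{CHX}, where the equation is solved only for $0<p<1$. Green kernel criteria for the inequality with $\mu=0$ on general graphs are given in \cite{GHHS}.

The moment condition produces new critical exponents. The table lists the outcome for $-\Delta u=u^p$ for three lower tails. The critical exponent can belong to the existence range, and it can be infinite.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}ll@{}}
\toprule
Order of $\bP(\omega_e\le s)$ as $s\to0$ & Positive solutions exist exactly for\\
\midrule
$s^a$, \ $a>0$ & $p>1+\frac1{d-2}\max\{2,\frac1{2a}\}$\\
$s^a/\log\frac1s$, \ $0<a<\frac14$ & $p\ge1+\frac1{2a(d-2)}$\\
$1/\log\frac1s$ & no $p$\\
\bottomrule
\end{tabular}
\end{center}
The value $a=\frac14$ also appears in the local limit theorem of \cite{BKM}.

Our last theorem concerns uniformly elliptic laws.

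\begin{theorem}\label{t3}
\begin{enumerate}[label=(\roman*)]
\item Let the law be uniformly elliptic and $\mu=\theta=0$. There is $\delta>0$, depending only on $d$ and on the bounds for $\omega$ and $W$, such that \eqref{eq} has no solution for $\frac d{d-2}\le p\le\frac d{d-2}+\delta$.
\item Let $\omega\equiv1$. There is $\theta_d>0$, depending only on $d$, with the following property. If $\theta\ge\theta_d$ and $W\rho^{-\theta}$ has a limit at infinity, then \eqref{eq} has a solution if and only if $p>p^*_{\mu,\theta}$.
\end{enumerate}
\end{theorem}

Thus, for $\mu=\theta=0$, the equation and the inequality are solvable for the same exponents \emph{if and only if} the law is not uniformly elliptic. Part (i) extends the nonexistence results of \cite{GN,Gu} to variable coefficients. For the H\'enon equation on $\Z^d$, Chen and Jia \cite{CJ} obtained solutions for large $p$ and left open a gap above $\frac{d+\theta}{d-2}$. Part (ii) closes this gap for power weights with $\theta\ge\theta_d$. We do not determine the threshold for $\omega\equiv1$ and $\mu=\theta=0$, and we do not treat $\mu>0$ or $\theta<0$.

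The solutions in Theorem \ref{t2} concentrate on a finite set that is poorly connected to the rest of the graph, such as a long dead end. Such a set emits a small flux, so the nonlinearity outside it is a perturbation whenever \eqref{crit} holds. Two points require care. These sets are rare, so typical Green kernel estimates do not apply near them. They also lie far from the origin, so we need estimates for $\cL_\mu$ that are uniform in the pole.

Section 2 collects the estimates for $G$ and $\oH$. Section 3 treats the fundamental solution of $\cL_\mu$ with a moving pole. The inequality is classified in Section 4 and the equation in Section 5.

\section{Preliminary}

\subsection{Notation and comparison principle}

Let $B_r(x)=\{y\in X:|y-x|\le r\}$ and $B_r=B_r(0)$. For $\Omega\subset X$, let $\partial\Omega$ be the set of vertices outside $\Omega$ joined to it by an open edge, and let $G_\Omega$ be the Dirichlet Green kernel of $\Omega$. We write $Gf=\sum_yG(\cdot,y)f(y)$, and similarly for other kernels, and
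$$\cE(\varphi)=\frac12\sum_{x,y\in X}\omega_{xy}\big(\varphi(x)-\varphi(y)\big)^2 .$$
Test functions $\varphi$ have finite support. Constants $c,C>0$ may depend on $\omega$ and on the parameters of the problem, but not on running vertices or radii.

By $(\mathcal H)$, the function $g^{1/2}$ is a positive supersolution of $\cL_\mu$ that is not a solution. This has the following standard consequences; see \cite{KPPcrit} and \cite[Section 2]{CHX}. The comparison principle holds for $\cL_\mu$ on finite sets. The Dirichlet Green kernels of an exhaustion increase to a finite symmetric kernel $\Phi$, and $\Phi\ge G$ because $\mu\le0$. If $u>0$ and $\cL_\mu u\ge f\ge0$ in $X$, then
\begin{equation}\label{dom}
u\ge\Phi f,\qquad u\ge u(z)\frac{\Phi(\cdot,z)}{\Phi(z,z)}\quad\text{for all }z\in X,
\end{equation}
and Picone's inequality gives
\begin{equation}\label{pic}
\sum_X\frac fu\,\varphi^2\le\cE(\varphi).
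\end{equation}
Whenever a Green potential is bounded from above by comparison on an infinite set, the comparison is made along the exhaustion.

Taking $\mu=0$ in \eqref{dom}, we get
\begin{equation}\label{tri}
G(x,y)\le G(y,y),\qquad G(x,w)G(w,y)\le G(w,w)G(x,y).
\end{equation}
We also recall that $G(y,y)=\sup_\varphi\varphi(y)^2/\cE(\varphi)\ge1/\pi(y)$ is the effective resistance from $y$ to infinity, and that the current $\omega_{xx'}|G(x,y)-G(x',y)|$ through any edge is at most $1$; see \cite[Chapters 2 and 3]{LP}.

\subsection{Green kernel and traps}

We use two published estimates. The first is \cite[Theorem 1.2(a)]{ABDH}. The second is \cite[Proposition 2.3]{BP}, applied to $\min\{\omega,1\}$.

\begin{proposition}\label{input}
There are deterministic constants $c_0,c_1,c_2,\lambda>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item There are random variables $R_x$ with $\bP(x\in X,\ R_x\ge n)\le c_0\exp(-c_1n^{c_2})$ such that
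$$c_0^{-1}|x-y|^{2-d}\le G(x,y)\le c_0|x-y|^{2-d}$$
for distinct $x,y\in X$ with $|x-y|\ge\min\{R_x,R_y\}$.
\item The edges with $\omega_e\ge\lambda$ have an infinite cluster $X_\lambda$. If $F_x$ is the component of $x$ in $X\setminus X_\lambda$, then
$\bP(x\in X\setminus X_\lambda,\ {\rm diam}\,F_x\ge n)\le c_0e^{-c_1n}$.
\end{enumerate}
\end{proposition}

By the Borel--Cantelli lemma, almost surely there is a function $\ell(x)=C\log^{C}(e+|x|)\ge1$ that bounds $R_x$ and ${\rm diam}\,F_x$ on $X$. Hence
\begin{align}
G(x,y)&\le c_0|x-y|^{2-d}&&\text{if }|x-y|\ge\min\{\ell(x),\ell(y)\},\label{up}\\
G(x,y)&\ge c\big(|x-y|+\ell(x)\big)^{2-d}&&\text{for all }x,y\in X,\label{low}
\end{align}
where \eqref{low} uses the minimum principle in $B_{\ell(x)}(x)$. In particular, $g\asymp\rho^{2-d}$. The ergodic theorem gives
\begin{equation}\label{vol}
|B_R\setminus B_{R/2}|\ge cR^d\quad\text{for large }R .
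\end{equation}

Near the diagonal, $G$ can be very large. We measure this by
$$T(x)=\sum_{y\in B_{\ell(x)}(x)}G(x,y).$$
By \eqref{up}, every $f\ge0$ satisfies
\begin{equation}\label{split}
Gf(x)\le T(x)\max_{B_{\ell(x)}(x)}f+C\sum_{y\in X}\rho(x-y)^{2-d}f(y).
\end{equation}

\begin{lemma}\label{trap}
Almost surely, the following holds for all $s>0$.
\begin{enumerate}[label=(\roman*)]
\item If $\cM(s)<\infty$, then $T\le C\rho^s$ in $X$.
\item If $\cM(s)=\infty$, then $\inf_X\pi\rho^s=0$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof. }
Both assertions are monotone in $s$, so countably many values suffice and we may fix $s$. Put $k=d/s$.

(i) Let $y\in X_\lambda$. An infinite self-avoiding path from $y$ with conductances at least $\lambda$ leaves $B_{\ell(y)}(y)$ within $C\ell(y)^d$ steps. Along each step, $G(\cdot,y)$ changes by at most $1/\lambda$. By \eqref{up}, $G(y,y)\le C\ell(y)^d$, and so $T(y)\le C\ell(y)^{2d}$.

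Now let $x\in X\setminus X_\lambda$ and $F=F_x$, so that $\partial F\subset X_\lambda$. Let $b_x>0$ be the largest number such that $x$ is joined to $\partial F$ by a path with all conductances at least $b_x$. Then $G_F(x,y)\le G_F(x,x)\le|F|/b_x$, and
$$G(x,y)\le G_F(x,y)+\max_{w\in\partial F}G(w,w).$$
Therefore
$$T(x)\le Z_x+C\ell(x)^{2d},\qquad Z_x:=|F_x|^2/b_x .$$
Set $Z_x=0$ for $x\notin X\setminus X_\lambda$. We claim that $\bE Z_0^k<\infty$. This implies $\sum_x\bP(Z_x>|x|^s)<\infty$, and (i) follows by the Borel--Cantelli lemma.

Let $\nu(t)=\bP(0<\omega_e\le t)$. Put $j=1$ if $\bP(\omega_e=0)>0$, and $j=2d$ otherwise. In both cases $\nu(t)^j\le C\,\bP(0<\pi(0)\le2dt)$, so
$$\int_0^\lambda\nu(t)^jt^{-k-1}dt<\infty .$$
Let $\mathcal F$ record which of the sets $\{0\}$, $(0,\lambda)$, $[\lambda,\infty)$ contains each $\omega_e$. It determines $X$, $X_\lambda$ and $F_0$. Suppose that $0\in X\setminus X_\lambda$ and $b_0\le t<\lambda$. The vertices reachable from $0$ through conductances greater than $t$ form a subset of $F_0$. At least $2d$ edges of $\Z^d$ leave this subset. All have conductance at most $t$, and at least $j$ are open. By conditional independence,
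$$\bP(b_0\le t\mid\mathcal F)\le C|F_0|^j\nu(t)^j .$$
Hence $\bE[b_0^{-k}\mid\mathcal F]\le C|F_0|^j$ with a deterministic $C$. Proposition \ref{input}(ii) now proves the claim.

(ii) Fix $\varepsilon>0$. For $x\in2\Z^d\setminus\{0\}$, consider the events
$$A_x'=\{0<\pi(x)\le\varepsilon|x|^{-s}\},\qquad A_x=A'_x\cap\{x\in X\}.$$
The $A'_x$ are independent, and $\sum\bP(A'_x)=\infty$ because $\cM(s)=\infty$. Each neighbor of $x$ is joined to infinity in $\Z^d\setminus\{x\}$ with the same probability $c>0$, independently of the edges at $x$. Thus $\bP(A_x)\ge c\,\bP(A'_x)$, and
$$\bP(A_x\cap A_y)\le c^{-2}\bP(A_x)\bP(A_y)\quad\text{for }x\ne y.$$
By the Kochen--Stone lemma, infinitely many $A_x$ occur with positive probability. The quantity $\liminf_{x\in X,|x|\to\infty}\pi(x)|x|^s$ is translation invariant, hence almost surely constant. This constant is at most $\varepsilon$ for every $\varepsilon>0$.
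\hfill$\Box$

\subsection{Power and logarithmic barriers}

Since $g$ is harmonic away from $o$,
\begin{equation}\label{Hform}
\oH(x)=\frac12\sum_y\omega_{xy}\Big(1-\sqrt{g(y)/g(x)}\Big)^2,\qquad x\ne o .
\end{equation}
This weight need not be comparable to $\rho^{-2}$. The next lemma replaces a pointwise expansion. The derivation of the Harnack inequality from Green kernel bounds is classical; see \cite{GT}.

\begin{lemma}\label{holder}
There is $\delta_0>0$ such that, for large $|x|$ and $\ell(x)\le r\le c|x|$,
\begin{equation}\label{kato}
\mathop{\rm osc}_{B_r(x)}g\le C\Big(\frac r{|x|}\Big)^{\delta_0}g(x),\qquad
G\big(\one_{B_r(x)}\oH\big)(x)\le C\Big(\frac r{|x|}\Big)^{2\delta_0}.
\end{equation}
\end{lemma}

\noindent{\bf Proof. }
Let $\ell(x)\le r\le|x|$, with $|x|$ so large that $\ell\le2r$ on $B_r(x)$. Put $D=B_{Nr}(x)$. We have $G(a,b)-G_D(a,b)\le\max_{\partial D}G(a,\cdot)$. By \eqref{up} and \eqref{low}, we can fix $N$, independent of $x$ and $r$, such that
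\begin{equation}\label{kill}
G(a,b)\le2G_D(a,b)\quad\text{for }a\in B_r(x),\ b\in B_{4r}(x).
\end{equation}
Let $u\ge0$ on $D\cup\partial D$ be harmonic in $D$. Let $\hat u$ equal $u$ on $B_{4r}(x)$, vanish outside $D$, and be harmonic in the rest of $D$. Then $\hat u\le u$, so $\hat u=G_Df$ for some $f\ge0$ supported in $B_{4r}(x)\setminus B_{3r}(x)$. By \eqref{up}, \eqref{low} and \eqref{kill}, $u\asymp r^{2-d}\sum f$ on $B_r(x)$. Hence $\max_{B_r(x)}u\le C\min_{B_r(x)}u$.

The function $g$ is harmonic and comparable to $g(x)$ in $B_{|x|/2}(x)$. The usual iteration of this Harnack inequality gives the first estimate in \eqref{kato} for $\ell(x)\le r\le|x|/2$.

Now let $(N+1)r\le|x|/2$ and $v=(g-g(x))^2$. In $D$ we have $\Delta v(y)=\sum_{y'}\omega_{yy'}(g(y')-g(y))^2$, so \eqref{Hform} gives $\oH\le Cg(x)^{-2}\Delta v$ there. By \eqref{kill},
$$G\big(\one_{B_r(x)}\oH\big)(x)\le Cg(x)^{-2}G_D(\Delta v)(x)\le Cg(x)^{-2}\max_{\partial D}v .$$
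The second estimate follows from the first.
\hfill$\Box$\medskip

We now adapt the barriers of \cite{CHX}, using functions of $g$ in place of functions of $|x|$. Let $F(t)$ be a power of $t$ or $(t\log\frac1t)^{1/2}$, and let $\epsilon_1=\min\{\epsilon_0,\delta_0/2\}$. For an open edge $xy$, put $s_y=g(y)/g(x)-1$. For large $|x|$, Lemma \ref{holder} and \eqref{Hform} give
$$|s_y|\le C\rho(x)^{-\epsilon_1},\qquad \sum_y\omega_{xy}s_y=0,\qquad\sum_y\omega_{xy}s_y^2=\big(8+O(\rho^{-\epsilon_1})\big)\oH(x).$$
Taylor's formula and $(\mathcal H)$ then yield
\begin{equation}\label{taylor}
\cL_\mu F(g)=\Big(\mu-\frac{4g^2F''(g)}{F(g)}+O(\rho^{-\epsilon_1})\Big)\oH F(g).
\end{equation}
For $\psi_\sigma:=g^{\sigma/(2-d)}\asymp\rho^\sigma$, the main term in the bracket is $-\frac4{(d-2)^2}(\sigma-\tau_-)(\sigma-\tau_+)$. For $\Theta:=(g\log\frac1g)^{1/2}$, it is $\mu+1+(\log g)^{-2}$. Given $0<\eta<\epsilon_1$, set
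$$\overline u=\psi_{\tau_-}-\psi_{\tau_--\eta},\qquad\underline u=\psi_{\tau_-}+\psi_{\tau_--\eta}.$$
By \eqref{taylor}, there is $R_0\ge2$ such that, for $|x|\ge R_0-1$,
\begin{equation}\label{bar}
\overline u\asymp\underline u\asymp\rho^{\tau_-},\qquad \cL_\mu\overline u\ge c\,\oH\rho^{\tau_--\eta},\qquad\cL_\mu\underline u\le0\le\cL_\mu\Theta .
\end{equation}
Moreover, $\Theta/\underline u\to\infty$ at infinity.

\section{Fundamental solutions with a moving pole}

\begin{proposition}\label{green}
We have
\begin{equation}\label{Plow}
\Phi(x,y)\ge c\,\rho(x)^{\tau_-}\rho(y)^{\tau_+}\quad\text{for }|x|\ge|y|,
\end{equation}
and, for every $\eta>0$,
\begin{equation}\label{Pup}
\Phi(x,y)\le(1+\eta)G(x,y)+C_\eta\,\rho(x)^{\tau_-}\rho(y)^{\tau_++\eta}\quad\text{for all }x,y\in X .
\end{equation}
\end{proposition}

\noindent{\bf Proof. }
\textit{Lower bound.} Let $R=\max\{|y|,R_0\}$. By \eqref{low}, $\Phi(\cdot,y)\ge G(\cdot,y)\ge cR^{2-d}$ in $B_R$. This gives \eqref{Plow} for $|y|\le|x|\le R$. It also gives $c'R^{\tau_+}\underline u\le\Phi(\cdot,y)$ for $R-1<|x|\le R$, with $c'>0$ independent of $y$. For $\varepsilon>0$, the function $c'R^{\tau_+}\underline u-\varepsilon\Theta$ is a subsolution in $X\setminus B_R$ and is negative near infinity. It therefore lies below $\Phi(\cdot,y)$ in $X\setminus B_R$. Letting $\varepsilon\to0$ proves \eqref{Plow}.

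\smallskip
\textit{Upper bound for a fixed pole.} Estimate \eqref{Pup} is trivial for $\mu=0$. Let $\mu<0$, so that $\tau_+<0$. We may assume $\eta<\min\{1,\epsilon_1,-\tau_+\}$. Comparison with $\overline u$ outside a ball gives $\Phi(\cdot,y)\le C_y\rho^{\tau_-}$, so it suffices to treat large $R=|y|$.

By \eqref{bar}, for a large finite set $E$ and suitable constants, the function $C\overline u+C'\Phi\one_E$ is positive and its image under $\cL_\mu$ is at least $\oH\rho^{\tau_--\eta}$ in $X$. Hence
\begin{equation}\label{absorb}
\Phi\big(\oH\rho^{\tau_--\eta}\big)\le C\rho^{\tau_-}.
\end{equation}

\smallskip
\textit{The potential near the pole.} Let $B=B_{R^{1-\eta}}(y)$ and $G_y=G(\cdot,y)$. The function $G(\one_B\oH)$ attains its maximum $k_R$ in $B$, so \eqref{kato} gives $k_R\le CR^{-2\delta_0\eta}$. We claim that
\begin{equation}\label{3G}
\sum_{w\in B}G(x,w)\oH(w)G(w,y)\le C\ell(y)^dk_R\,G(x,y)\quad\text{for all }x\in X .
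\end{equation}
Put $s=\max\{\frac12|x-y|,2\ell(y)\}$. Then $G(x,y)\ge cs^{2-d}$, and $\ell\le s$ on $B$. If $|w-y|\ge s$, then $G(w,y)\le CG(x,y)$. If $|w-x|\ge s$, then $G(x,w)\le CG(x,y)$. These two classes of vertices contribute at most $Ck_RG(x,y)$.

Any other $w$ forces $|x-y|<2s$, and hence $s=2\ell(y)$. There are at most $C\ell(y)^d$ such vertices. By \eqref{tri}, each contributes at most $G(w,w)\oH(w)G(x,y)\le k_RG(x,y)$. This proves \eqref{3G}.

\smallskip
\textit{A global supersolution.} Since $\ell(y)^dk_R\to0$, for large $R$ we have
$$U:=G_y+(1+\eta)G(\one_B\oH G_y)\le(1+\eta)G_y .$$
Using $\mu H_0\ge-\oH$, we obtain
$$\cL_\mu U\ge\delta_y+(1+\eta)\one_B\oH G_y-\oH U\ge\delta_y-2\cdot\one_{X\setminus B}\oH G_y .$$
For $x\notin B$ we have $|x-y|\ge cR^{-\eta}\max\{R,\rho(x)\}$. The exponents $\tau_++\eta$ and $\tau_--\eta$ are negative and add up to $2-d$. Thus \eqref{up} gives
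$$G_y\le CR^{\tau_++(d-1)\eta}\rho^{\tau_--\eta}\quad{\rm in}\ X\setminus B.$$
By \eqref{dom} and \eqref{absorb}, $\Phi(\cdot,y)\le U+CR^{\tau_++(d-1)\eta}\rho^{\tau_-}$. Replacing $\eta$ by $\eta/d$ proves \eqref{Pup}.
\hfill$\Box$

\section{The semilinear inequality}

Throughout this section we use the identity $\theta+p\tau_-=\tau_--\gamma$.

\subsection{Existence}

\begin{proposition}\label{exist}
If \eqref{crit} holds, then
\begin{equation}\label{pot}
\Phi\big(W\rho^{p\tau_-}\big)\le C\rho^{\tau_-}\quad{\rm in}\ X,
\end{equation}
and \eqref{ineq} has a solution.
\end{proposition}

\noindent{\bf Proof. }
Let $f=\rho^{\tau_--\gamma}$. By Lemma \ref{trap}(i), the first term in \eqref{split} is at most $C\rho^{\tau_-}$. The second term is at most $C(\rho^{\tau_-+2-\gamma}+\rho^{2-d})$, with an additional logarithmic factor when the two exponents coincide. Since $\gamma>2$ and $\tau_-\ge2-d$, it is at most $C\rho^{\tau_-}$ in every case. Taking $\eta<\gamma-2$ in \eqref{Pup}, we get
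$$\Phi f\le C\rho^{\tau_-}+C\rho^{\tau_-}\sum_y\rho(y)^{2-d+\eta-\gamma}\le C\rho^{\tau_-},$$
which is \eqref{pot}. The function $U=\Phi(W\rho^{p\tau_-})$ therefore satisfies $\cL_\mu U\ge cWU^p$. As $p>1$, a small multiple of $U$ solves \eqref{ineq}.
\hfill$\Box$

\subsection{Nonexistence}

\begin{proposition}\label{nonexist}
If \eqref{ineq} has a solution $u$, then \eqref{crit} holds.
\end{proposition}

\noindent{\bf Proof. }
For large $R$, let $t=\frac12\min_{B_R}g$ and $\varphi=\min\{1,G_\Omega(\cdot,o)/t\}$, where $\Omega$ is a large finite set. Then $\varphi=1$ on $B_R$ and $\cE(\varphi)\le1/t$. By \eqref{pic},
\begin{equation}\label{cap}
\sum_{B_R}Wu^{p-1}\le CR^{d-2}.
\end{equation}
Together with \eqref{vol}, this excludes $p=1$. If $p<1$, concavity gives
$$-\Delta u^{1-p}\ge(1-p)u^{-p}(-\Delta u)\ge c.$$
Then $\sum_Xg<\infty$ by \eqref{dom} with $\mu=0$, contrary to \eqref{vol}. Hence $p>1$.

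By \eqref{dom} and \eqref{Plow}, $u\ge c\rho^{\tau_-}$. Suppose that $\gamma\le2$. Then $Wu^p\ge c\rho^{\tau_--2}$, and the same two estimates give, for large $|x|$,
$$u(x)\ge c\rho(x)^{\tau_-}\sum_{y\in B_{|x|}}\rho(y)^{-d}\ge c\rho(x)^{\tau_-}\log|x| .$$
The left side of \eqref{cap} is then at least $cR^{d-\gamma}(\log R)^{p-1}$, a contradiction. Thus $\gamma>2$.

Finally, $Wu^p\le\cL_\mu u\le\pi u$, so $\pi\ge Wu^{p-1}\ge c\rho^{-\gamma}$ in $X$. Lemma \ref{trap}(ii) shows that $\cM(\gamma)<\infty$.
\hfill$\Box$\medskip

Propositions \ref{exist} and \ref{nonexist} prove Theorem \ref{t2}(i).

\section{The semilinear equation}

A \emph{dead end} with tip $x_n$ is a set $K=\{x_1,\dots,x_n\}\subset X$ with two properties. First, for some $x_0\notin K$, the open edges meeting $K$ are exactly $x_{j-1}x_j$, $1\le j\le n$. Second, the ratio of any two of their conductances is at most $2$. We put
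$$\chi_{z,r}(x)=\min\big\{1,(r/|x-z|)^{d-2}\big\}.$$
Let $p>\frac d{d-2}$, $\varepsilon>0$, $r\ge1$, $0<t\le1$ and $S>0$. We call $z\in X$ a \emph{$(p,\varepsilon)$-anchor with data $(r,t,S)$} if there is a set $K\subset B_r(z)$, either $\{z\}$ or a dead end with tip $z$, such that
\begin{align}
G(\cdot,z)&\le t\,G(z,z)\chi_{z,r}\quad{\rm in}\ X\setminus K,\label{A1}\\
G\big(\one_{X\setminus K}\chi_{z,r}^p\big)&\le S\chi_{z,r}\quad{\rm in}\ X,\label{A2}\\
t^{p-1}S&\le\varepsilon|K|G(z,z).\label{A3}
\end{align}
This notion involves neither $H_0$ nor $W$, and it is covariant under translations of $\omega$. An anchor remains an anchor when $p$ or $\varepsilon$ increases.

\subsection{Solutions concentrated at an anchor}

We use a normalized fixed point map. Chen and Jia \cite{CJ} used this map on $\Z^d$, at the origin and for large $p$.

\begin{proposition}\label{fixed}
Assume \eqref{crit}. There is $\varepsilon>0$, depending only on $p$ and $W$, with the following property. If $X$ contains infinitely many $(p,\varepsilon)$-anchors with the same data, then \eqref{eq} has infinitely many solutions with $u\asymp\rho^{\tau_-}$.

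If $K=\{z\}$ for these anchors, $\theta>0$, and $W\rho^{-\theta}$ has a limit at infinity, then one can take $\varepsilon=\frac\alpha{12}(1+2\alpha)^{-p}$ with any $\alpha\in(0,1]$.
\end{proposition}

\noindent{\bf Proof. }
Fix $\alpha\in(0,1]$. Let $z$ be an anchor with $|z|$ large; $o(1)$ refers to $|z|\to\infty$. By \eqref{A3}, $G(z,z)$ is bounded below independently of $z$. Put
$$\chi=\chi_{z,r},\qquad w=\frac W{W(z)},\qquad h=\frac{\Phi(\cdot,z)}{\Phi(z,z)},\qquad B=B_{|z|/(2+\theta)}(z).$$
Since $(1\pm\frac1{2+\theta})^\theta\in[e^{-1},e]$, we have $\Lambda^{-1}\le w\le\Lambda$ in $B$, where $\Lambda=3\sup(W\rho^{-\theta})/\inf(W\rho^{-\theta})$. In the second assertion we take $\Lambda=3$ instead.

\smallskip
\textit{Estimates outside $K$.} We construct $\psi=\chi+\zeta$ such that
\begin{equation}\label{out}
h\le(1+\alpha)t\psi\ \ {\rm in}\ X\setminus K,\qquad\Phi\big(\one_{X\setminus K}w\psi^p\big)\le4\Lambda S\psi\ \ {\rm in}\ X .
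\end{equation}
If $\mu=\theta=0$, then $\Phi=G$ and $w\le\Lambda$ everywhere, so $\zeta=0$ works. Otherwise, choose $0<\eta<\alpha/4$ with $(p-1)(\tau_++2\eta)<\theta$, and set
$$\zeta=|z|^{\tau_++2\eta}\rho^{\tau_-}.$$
By \eqref{Pup}, \eqref{A1} and $\Phi(z,z)\ge G(z,z)$, we have $h\le(1+\eta)t\chi+o(1)\zeta$ outside $K$. This gives the first estimate in \eqref{out}.

Outside $B$,
$$\chi\le C\max\{|z|,\rho\}^{2-d}\le C|z|^{\tau_+}\rho^{\tau_-}\le\zeta .$$
Since $(a+b)^p\le2a^p+C_pb^p$, it follows that
$$\one_{X\setminus K}w\psi^p\le2\Lambda\one_{B\setminus K}\chi^p+Cw\zeta^p .$$
The sum $\sum\chi^p$ is bounded independently of $z$, because $p>\frac d{d-2}$. Hence \eqref{Pup} and \eqref{A2} give
$$\Phi(\one_{B\setminus K}\chi^p)\le2S\chi+o(1)\zeta.$$
By \eqref{pot},
$$\Phi(w\zeta^p)\le C|z|^{(p-1)(\tau_++2\eta)-\theta}\zeta=o(1)\zeta .$$
This proves \eqref{out}.

\smallskip
\textit{Estimates in $K$.} Suppose that $K$ is a dead end. Since $o\notin K$, the function $g$ is constant on $K\cup\{x_0\}$, and so $H_0=0$ in $K$. Every function $f$ therefore satisfies
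$$\omega_{x_{j-1}x_j}\big(f(x_j)-f(x_{j-1})\big)=\sum_{i\ge j}\cL_\mu f(x_i).$$
Thus supersolutions are nondecreasing towards the tip. In particular,
\begin{equation}\label{tip}
\Phi(x,y)\le\Phi(x,z)\quad\text{for }x\in X,\ y\in K .
\end{equation}
For $f=h$ the displayed flux does not depend on $j$, which gives $h(x_j)\ge\frac j{2n}$. Hence $h\ge\frac14$ on at least half of $K$. With $\beta=4^{-p-1}/(2\Lambda)$ and $A_0=\Lambda/\beta$, we get
\begin{equation}\label{in}
\sum_Kwh^{p+1}\ge\beta|K|,\qquad\sum_Kw\le A_0\beta|K| .
\end{equation}
If $K=\{z\}$, then \eqref{tip} and \eqref{in} are trivial, and we may also take $\beta=A_0=1$.

\smallskip
\textit{The fixed point.} Set
$$A=(1+2\alpha)A_0,\qquad\varepsilon=\frac{\alpha\beta}{4\Lambda A^p}.$$
The set
$$\mathcal K=\big\{v:\ h\le v\le1\ {\rm in}\ K,\quad0\le v\le At\psi\ {\rm in}\ X\setminus K\big\}$$
is nonempty, convex, and compact for pointwise convergence. For $v\in\mathcal K$, define
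$$D(v)=\Phi(wv^p)(z),\qquad\cT v=\frac{\Phi(wv^p)}{D(v)} .$$
By \eqref{out} and \eqref{in}, $\beta|K|\Phi(z,z)\le D(v)<\infty$. The map $\cT$ is continuous by dominated convergence. We have $\cT v\ge h$ in $X$ by \eqref{dom}, and $\cT v\le1$ in $K$ by \eqref{tip}. In $X\setminus K$, we combine \eqref{out}--\eqref{in} with \eqref{A3} to obtain
$$\cT v\le A_0h+\frac{4\Lambda S(At)^p}{\beta|K|G(z,z)}\,\psi\le\big((1+\alpha)A_0+\alpha\big)t\psi\le At\psi .$$
Hence $\cT\mathcal K\subset\mathcal K$, and the Schauder--Tychonoff theorem gives a fixed point $v$. It satisfies $D(v)\cL_\mu v=wv^p$, so
$$u_z=\big(W(z)D(v)\big)^{-\frac1{p-1}}v$$
solves \eqref{eq}. Since $h\le v\le C\psi$, we have $u_z\asymp\rho^{\tau_-}$.

Finally, $v(z)=1$ and $v(o)=o(|z|^{1/2})$, while $-\tau_-\ge\frac12$. Thus $u_z(z)\rho(z)^{-\tau_-}/u_z(o)\to\infty$ as $|z|\to\infty$. A given function comparable to $\rho^{\tau_-}$ can therefore equal $u_z$ for only finitely many $z$.
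\hfill$\Box$

\subsection{Construction of anchors}

Let $I$ be the set of exponents $q>\frac d{d-2}$ with $\cM\big((d-2)(q-1)\big)<\infty$. It is a half-line or empty.

\begin{proposition}\label{anchors}
Let the law not be uniformly elliptic. Almost surely, for every $q\in I$ and $\varepsilon>0$, there are infinitely many $(q,\varepsilon)$-anchors with the same data.
\end{proposition}

We shall create an anchor by changing finitely many edges of a typical environment. Proposition \ref{input} gives no uniform information on the changed environment, so we transfer the estimates by a barrier that is constant where the changes are made.

Fix a typical $\omega$ and $q\in I$, and write $\chi=\chi_{0,r}$. By \eqref{pot} with $\mu=\theta=0$, there is a finite $S_r$ with
\begin{equation}\label{Sr}
G(\chi^q)\le S_r\chi\quad{\rm in}\ X .
\end{equation}
If the positive conductances are bounded away from zero, we can take $S_r=Cr^2$ for all $r\ge1$. Indeed, Lemma \ref{trap} then gives $T\le C\rho^2$, and both terms in \eqref{split} are at most $Cr^2\chi$ because $(d-2)(q-1)>2$.

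Below, a prime refers to the changed environment.

\begin{lemma}\label{transfer}
There are an integer $\kappa\ge2$ and a constant $C$, both independent of $r\ge\kappa$, with the following property. Let $E=\{x\in\Z^d:|x|\le r/\kappa\}$. Suppose that $\omega'$ differs from $\omega$ only on edges with both ends in $E$, that $X'\subset X\cup E$, and that $0\in K\subset X'\cap E$. Put
$$m'=\max_{y\in\partial'K}G'(y,y),\qquad T'=\sup_{X'}G'\one_{B'_r\setminus K}.$$
Then
$$G'(\cdot,0)\le Cm'\chi\ \ {\rm in}\ X'\setminus K,\qquad G'\big(\one_{X'\setminus K}\chi^q\big)\le C(S_r+T')\chi\ \ {\rm in}\ X'.$$
\end{lemma}

\noindent{\bf Proof. }
The function $V=S_r^{-1}G(\chi^q)+r^{d-2}g$ is superharmonic in $X$. Since $g\asymp\rho^{2-d}$, there is $C_1$ independent of $r$ with $V\le C_1\chi$ for $|x|>r$. For the same reason, we can choose $\kappa$ so that $V\ge C_1$ in $X\cap E$.

Define $V'=C_1$ in $E$ and $V'=\min\{V,C_1\}$ in $X\setminus E$. This function is maximal at each vertex of $E$, and the edges at all other vertices are unchanged. Hence
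$$-\Delta'V'\ge S_r^{-1}\one_{\{|x|>r\}}\chi^q,\qquad c\chi\le V'\le C_1\chi\quad{\rm in}\ X'.$$
It follows that $G'(\one_{\{|x|>r\}}\chi^q)\le C_1S_r\chi$. Comparison with $V'$ in $\{|x|>r\}$ gives $G'\one_{B'_r\setminus K}\le CT'\chi$. By the maximum principle and \eqref{tri}, $G'(\cdot,0)\le m'$ outside $K$. One more comparison with $V'$ improves this bound to $Cm'\chi$.
\hfill$\Box$\medskip

\noindent{\bf Proof of Proposition \ref{anchors}. }
By monotonicity, countably many pairs $(q,\varepsilon)$ suffice, so we fix one. Let $\mathcal A$ be the event that $0$ is a $(q,\varepsilon)$-anchor with rational data. If $\bP(\mathcal A)>0$, then some fixed rational data occur with positive probability, and the ergodic theorem finishes the proof.

Suppose that $\bP(\mathcal A)=0$. By Fubini's theorem, for almost every $\omega$ and every finite set of edges, resampling these edges leads into $\mathcal A$ with probability zero. We contradict this by changes of positive probability after which $0$ is an anchor. By Lemma \ref{transfer}, \eqref{A1} and \eqref{A2} hold for $\omega'$ whenever
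$$t\ge\frac{Cm'}{G'(0,0)},\qquad S\ge C(S_r+T').$$
It remains to arrange $t\le1$ and \eqref{A3}. There are three cases.

\smallskip
\noindent\textit{Case 1: $\bP(0<\omega_e<s)>0$ for all $s>0$.}
With positive probability, $0\in X$ and all edges of $[-1,1]^d$ are open. Fix such an $\omega$, and take $r=\kappa$ and $K=\{0\}$. Give the $2d$ edges at $0$ conductances in $(0,s)$, so that $X'=X$. The network $X\setminus\{0\}$ is connected and transient. By Rayleigh's monotonicity principle, $G'(y,y)$ is bounded independently of the new values, for each $y\ne0$. By \eqref{tri}, so are $m'$ and $T'$. On the other hand, $G'(0,0)\ge1/(2ds)$. We can take $t=Cs$ and $S=C$, and \eqref{A3} holds for small $s$.

\smallskip
In the other cases, the positive part of the support has a minimum $b>0$. Then $\bP(b\le\omega_e\le2b)>0$ and $S_r=Cr^2$. Let $n$ be large, $Q=[-n,n]^d\cap\Z^d$ and $r=2d\kappa n$. Constants below are independent of $n$.

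Let $\cE_1$ be the energy on $X$ for the i.i.d.\ conductances $\one_{\{\omega_e>0\}}$. By \eqref{Sr}, the Green potential of $\one_{B_r}$ in that environment is at most $Cr^2$. Thus \eqref{pic} gives
\begin{equation}\label{FK1}
\sum_{B_r}\varphi^2\le Cn^2\cE_1(\varphi).
\end{equation}
In both cases we shall deduce that
\begin{equation}\label{FK}
\sum_{Y}\varphi^2\le Cn^2\cE'(\varphi),\qquad Y:=B'_r\setminus K .
\end{equation}

We first show that \eqref{FK} implies $T'\le Cn^2\log n$. Let $v=G'_\Omega\one_Y$ with $\Omega\supset Y$ finite, and let $k\ge2$. The elementary inequality
$$(a_1^{k/2}-a_2^{k/2})^2\le k(a_1-a_2)(a_1^{k-1}-a_2^{k-1}),\qquad a_1,a_2\ge0,$$
gives $\cE'(v^{k/2})\le k\sum_Yv^{k-1}$. By \eqref{FK} and H\"older's inequality,
$$\max v=\max_Yv\le\|v\|_{\ell^k(Y)}\le Cn^2k|Y|^{1/k}.$$
Now take $k=\log n$ and let $\Omega$ increase to $X'$. Consequently, once \eqref{FK} is known, we can take $S=Cn^2\log n$.

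\smallskip
\noindent\textit{Case 2: $b>0$ and $\bP(\omega_e=0)>0$.}
Let $K=\{0,e_1,\dots,(n-2)e_1\}$ and $x_0=(n-1)e_1$. We make four changes:
\begin{itemize}
\item give the edges of the segment from $0$ to $x_0$ conductances in $[b,2b]$;
\item close all other edges meeting $K$;
\item open all remaining edges of $Q$;
\item close all edges from $Q$ to $\Z^d\setminus(X\cup Q)$.
\end{itemize}
Then $X'=X\cup Q$, the set $K$ is a dead end with tip $0$, and $G'(0,0)\ge(n-1)/(2b)$.

Given $\varphi$ on $X'$, let $\tilde\varphi=\varphi$ outside $K$, and $\tilde\varphi(x)=\varphi(x+e_2)$ for $x\in K$. Because $d\ge3$, the increment of $\tilde\varphi$ along an edge meeting $K$ equals the increment of $\varphi$ along a nearby path in $Q\setminus K$ of length at most $4$. Writing $\cE_Q$ for the energy of the cube with unit conductances, we obtain
$$\cE_1(\tilde\varphi)+\cE_Q(\tilde\varphi)\le C\cE'(\varphi).$$
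By \eqref{vol}, $|X\cap Q|\ge c|Q|$. The Poincar\'e inequality in $Q$ and \eqref{FK1} therefore give
$$\sum_Q\tilde\varphi^2\le Cn^2\cE_Q(\tilde\varphi)+C\sum_{X\cap Q}\tilde\varphi^2\le Cn^2\cE'(\varphi).$$
Together with \eqref{FK1}, this proves \eqref{FK}. By the Sobolev inequality in $Q$,
$$\varphi(x_0)^2\le\|\tilde\varphi\|^2_{\ell^{2d/(d-2)}(Q)}\le C\cE_Q(\tilde\varphi)+Cn^{-2}\sum_Q\tilde\varphi^2\le C\cE'(\varphi).$$
Hence $m'\le C$, and we can take $t=C/n$. Then
$$\frac{t^{q-1}S}{|K|G'(0,0)}\le Cn^{1-q}\log n\to0\quad{\rm as}\ n\to\infty .$$

\smallskip
\noindent\textit{Case 3: $\omega_e\ge b>0$ almost surely, and the law is unbounded.}
Let $K=\{0\}$. Give the edges at $0$ conductances in $[b,2b]$, and all other edges of $Q$ conductances at least $n^d$. Then $X'=\Z^d$ and $G'(0,0)\ge1/(4db)$. Since $\cE'\ge b\,\cE_1$, \eqref{FK} follows from \eqref{FK1}.

Any two vertices of $Q\setminus\{0\}$ are joined in this set by a path of length at most $Cn$. For $y\in Q\setminus\{0\}$, \eqref{FK} thus gives
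$$\varphi(y)^2\le2\min_{Q\setminus\{0\}}\varphi^2+Cn^{1-d}\cE'(\varphi)\le Cn^{2-d}\cE'(\varphi).$$
Hence $m'\le Cn^{2-d}$, and we can take $t=Cn^{2-d}$. Then
$$\frac{t^{q-1}S}{G'(0,0)}\le Cn^{2-(d-2)(q-1)}\log n\to0\quad{\rm as}\ n\to\infty .$$

Every law that is not uniformly elliptic falls under one of these cases. In each case the prescribed changes have positive probability, so $\bP(\mathcal A)>0$.
\hfill$\Box$\medskip

\noindent{\bf Proof of Theorems \ref{t2}(ii) and \ref{t1}. }
Condition \eqref{crit} is necessary by Proposition \ref{nonexist}. Conversely, assume \eqref{crit}. Since $(d-2)(p-1)\ge\gamma$, we have $p\in I$. Propositions \ref{anchors} and \ref{fixed} then give infinitely many solutions. The null sets removed in Section 2.2 and in Proposition \ref{anchors} do not depend on $o,p,\mu,H_0,\theta$ or $W$. This proves Theorem \ref{t2}(ii).

The law in Theorem \ref{t1} is not uniformly elliptic, and $\cM(s)\le1$ for all $s$. That theorem is therefore the case $\mu=\theta=0$, $W\equiv1$.
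\hfill$\Box$

\subsection{Uniformly elliptic conductances}

\noindent{\bf Proof of Theorem \ref{t3}. }
(i) We combine the scale iteration used by Guan \cite{Gu} on $\Z^d$ with Hedberg's splitting of a potential \cite{He}. By Delmotte's theorem \cite{D}, $G(x,y)\asymp\rho(x-y)^{2-d}$ uniformly, and nonnegative harmonic functions are constant.

Let $u$ solve \eqref{eq} with $\frac d{d-2}\le p\le\frac d{d-2}+1$. The constants below are independent of $u$ and $p$. Since $Wu^{p-1}\le\pi$, the number $M=\sup u$ is finite. Put $\sigma=d-2-\frac2{p-1}\ge0$ and
$$Y(x,R)=R^{-\sigma}\sum_{B_R(x)}Wu^p,\qquad R\ge1 .$$
From $u\ge G(Wu^p)$ we get $u\ge cR^{-2/(p-1)}Y(x,R)$ in $B_{2R}(x)$. Summing $Wu^p$ over $B_R(x)$ and over $B_{2R}(x)\setminus B_R(x)$ gives, respectively,
$$Y(x,R)\ge cY(x,R)^p,\qquad Y(x,2R)\ge2^{-\sigma}Y(x,R)\big(1+cY(x,R)^{p-1}\big).$$
By the first inequality, $Y_*=\sup Y$ is finite. If $1+cY(x,R)^{p-1}>2^\sigma$ for some $x$ and $R$, the second makes $Y(x,2^kR)$ grow geometrically. Hence
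$$Y_*^{p-1}\le C(2^\sigma-1).$$
Since $\sigma<d$, the bound on $Y$ also gives $\inf u=0$. The nonnegative harmonic function $u-G(Wu^p)$ therefore vanishes. Splitting the potential into dyadic shells, we obtain
$$M\le C\sum_{k\ge0}\min\big\{4^kM^p,\ 2^{-\frac{2k}{p-1}}Y_*\big\}\le CM\,Y_*^{\frac{p-1}p}\le CM(2^\sigma-1)^{\frac1p}.$$
This is impossible when $\sigma$ is small, that is, when $p$ is close to $\frac d{d-2}$.

(ii) Necessity follows from Theorem \ref{t2}(i). For sufficiency, let
$$t=\max_{x\ne0}\frac{G(x,0)}{G(0,0)}<1.$$
There are $r$ and $S$, depending only on $d$, such that \eqref{A1} and \eqref{A2} hold with $K=\{z\}$ for all $z\in\Z^d$ and all $p\ge\frac d{d-2}+1$. Choose $\alpha\in(0,1]$ with $(1+2\alpha)t<1$. Then there is $P_d\ge\frac d{d-2}+1$ such that
$$t^{p-1}S\le\frac\alpha{12}(1+2\alpha)^{-p}G(0,0)\quad\text{for }p\ge P_d .$$
Set $\theta_d=(d-2)P_d-d$. If $\theta\ge\theta_d$ and $p>p^*_{\mu,\theta}$, then $p>\frac{d+\theta}{d-2}\ge P_d$. Every vertex is then an anchor with data $(r,t,S)$, and the second assertion of Proposition \ref{fixed} applies.
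\hfill$\Box$

\end{document}
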